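\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\mathsf T}
\newcommand{\full}{\mathrm{full}}
\newcommand{\deq}{\overset{(d)}{=}}
\DeclareMathOperator{\Ht}{Ht}

\title[Symmetries of half space vertex models]{Symmetries of half space vertex models and multi-time shift invariance}
\author{Claude}
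\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a permutation of the rapidities of the colored half space stochastic six-vertex model preserves the joint distribution of height functions on skew domains if and only if it preserves each marginal. The height functions need not cross the diagonal or each other. This extends He's shift invariance theorem and gives the half space analogue of a theorem of Galashin. We also prove a multi-time shift invariance for the colored half space TASEP, and deduce He's conjecture that the finishing times of the type $B$ oriented swap process are jointly distributed as half space last passage times. Both theorems come from an explicit expansion of a strip of the half space model in terms of full space models.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Borodin, Gorin and Wheeler \cite{BGW} discovered that some height functions of the colored stochastic six-vertex model can be translated relative to others without changing their joint law. Galashin \cite{G} then found all symmetries of this kind: a rearrangement of rows and columns preserves the joint law as soon as it preserves the marginals.

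In a half space, He \cite{He} proved invariance under horizontal and vertical shifts for height functions that cross the diagonal. Among the problems left open in \cite[Section 1.5]{He} are whether Galashin's characterization has a half space version, whether there is any shift invariance for height functions that do not cross the diagonal, and whether shift invariance for the half space TASEP extends to several times. We answer these three questions affirmatively.

Here is a consequence that is easy to state. In the \emph{type $B$ oriented swap process}, the numbers $-n,\dots,-1,1,\dots,n$ start in increasing order. For $1\le k<n$, clock $k$ rings at rate $1$ and puts the entries in positions $k,k+1$, and those in positions $-k-1,-k$, in decreasing order. Clock $0$ rings at rate $\mu>0$ and does the same for positions $-1,1$. Next, take exponential weights $X_{x,y}=X_{y,x}$, independent for $x\ge y\ge0$, of rate $\mu$ on the diagonal and rate $1$ elsewhere. Let $L(x,y)$ be the largest total weight of an up-right path from $(0,0)$ to $(x,y)$.

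\begin{corollary}\label{cor:last}
The index of the clock that performs the last swap has the same distribution as the $k\in[0,n-1]$ that maximizes $L(n-1+k,n-1-k)$.
\end{corollary}

\subsection{Symmetries of the half space six-vertex model}
The model consists of colored arrows that travel up and right in $\Z^2$, symmetrically with respect to the diagonal. Row $x$ and column $x$ share a rapidity $u_x$, and there are three further parameters $q,t,\nu$. Precise definitions are in Section \ref{sec:model}.

A \emph{cut} is a rectangle $C=I\times J$, where the set of columns $I$ and the set of rows $J$ are finite nonempty intervals. Its transpose is $C^\tr=J\times I$. A finite family $\cC$ of cuts is \emph{ordered} if no lower left corner is smaller than another in both coordinates, and the same holds for the upper right corners. It is \emph{admissible} if $\cC\cup\cC^\tr$ is ordered. In the language of \cite{He}, this says that its members are $(P,Q)$-cuts of one symmetric skew domain.

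The height function $\Ht(C)$ is the number of arrows that enter $C$ on the left and leave it on the right. We use the normalization
\[
N(C)=|J|-\Ht(C),
\]
which satisfies $N(C)=N(C^\tr)$. We write $N(C;\bu)$ to show the rapidities.

\begin{theorem}\label{thm:main}
Let $(I_k\times J_k)_{k\le m}$ and $(I'_k\times J'_k)_{k\le m}$ be admissible families. Let $\phi:\Z\to\Z$ be a bijection, and define $\bu'$ by $u'_{\phi(x)}=u_x$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $k$, $\{\phi(I_k),\phi(J_k)\}=\{I'_k,J'_k\}$.
\item[(b)] For every $k$ and all $\bu$, $N(I_k\times J_k;\bu)\deq N(I'_k\times J'_k;\bu')$.
\item[(c)] For all $\bu$, $\big(N(I_k\times J_k;\bu)\big)_{k\le m}\deq\big(N(I'_k\times J'_k;\bu')\big)_{k\le m}$.
\end{enumerate}
\end{theorem}

The shift invariance of \cite[Theorems 1.3 and 3.12]{He} is an instance of (a)$\Rightarrow$(c) in which $\phi$ is a cycle of consecutive integers and every cut crosses the diagonal, meaning that $J_k\subseteq I_k$. Another instance is the diagonal shift asked about in \cite[Remark 3.14]{He}. Write $I\times J\preceq I'\times J'$ if $I\supseteq I'$ and $J\subseteq J'$.

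\begin{corollary}\label{cor:diag}
Let $\cM,\cD$ be nonempty families of cuts and let $\cD_+=\cD+(1,1)$. Suppose that $\cM\cup\cD$ and $\cM\cup\cD_+$ are admissible, and that $C\preceq D$ and $C\preceq D^\tr$ for all $C\in\cM$ and $D\in\cD\cup\cD_+$. Then
\[
\big(N(\cM;\bu),N(\cD;\bu)\big)\deq\big(N(\cM;\bu'),N(\cD_+;\bu')\big)
\]
for an explicit permutation $\bu'$ of $\bu$.
\end{corollary}

For example, we may keep $[1,7]\times[4,5]$ fixed and move $[2,5]\times[3,6]$ to $[3,6]\times[4,7]$. Here $\phi$ is the cycle $(2\;3\;6\;7)$, and the moving cut does not cross the diagonal.

\subsection{Multi-time shift invariance for the TASEP}
We label positions and colors by $\Z+\frac12$, so that a configuration is a bijection $w$ from positions to colors. To \emph{sort at the gap} $j\in\Z$ is to put the colors at $j-\frac12$ and $j+\frac12$ in decreasing order. The \emph{colored half space TASEP} $w_\tau$ starts from the identity and has an independent Poisson clock for each $j\ge0$. Clock $j$ sorts at the gaps $j$ and $-j$, and its rate is $\mu$ if $j=0$ and $1$ otherwise. For $a,x\in\Z$ and $b,c\ge1$, set
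\begin{equation}\label{eq:h}
h_{a,x}(w)=\#\{z<x: w(z)>a\},\qquad
T^a_{b,c}=\inf\{\tau\ge0: h_{a,a+b-c}(w_\tau)\ge b\}.
\end{equation}

\begin{theorem}\label{thm:tasep}
Let $(a_i,b_i,c_i)_{i\le m}$ be integers with $b_i,c_i\ge1$ such that
\begin{equation}\label{eq:chain}
0\le 2a_1\le c_1-b_1,\qquad 0\le a_{i+1}-a_i\le\min(b_i-b_{i+1},\,c_{i+1}-c_i).
\end{equation}
Then for every $\mu>0$,
\[
\big(T^{a_i}_{b_i,c_i}\big)_{i\le m}\deq\big(T^{0}_{b_i,c_i}\big)_{i\le m}\deq\big(L(c_i-1,b_i-1)\big)_{i\le m}.
\]
\end{theorem}

Shift invariance at a single time \cite[Theorem 1.6]{He} identifies only the law of the maximum of these passage times, or of a subset of them.

\subsection{Finishing times of the type \texorpdfstring{$B$}{B} oriented swap process}
Let $T_k$ be the last time at which clock $k$ causes a swap in the type $B$ oriented swap process. The next result is \cite[Conjecture 5.4]{He}, and it implies Corollary \ref{cor:last}.

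\begin{theorem}\label{thm:osp}
For all $n\ge1$ and $\mu>0$,
\[
(T_0,T_1,\dots,T_{n-1})\deq\big(L(n-1,n-1),L(n,n-2),\dots,L(2n-2,0)\big).
\]
\end{theorem}

\subsection{Related works and further directions}
Galashin's theorem is an input to the proof of Theorem \ref{thm:main}. Our main tool, Theorem \ref{thm:exp}, is proved by a Yang--Baxter induction that starts from frozen configurations. This technique comes from the proofs of flip invariance in \cite{G,He}, and the device of specializing column rapidities to row rapidities appears in \cite{BGW}. The resulting formula lets us remove cuts from a family, so we do not need to factor $\phi$ into flips.

Lou \cite{Lou} recently proved shift invariances for half space last passage percolation and the log-gamma polymer, for boxes that fully cross the diagonal. That work uses the RSK correspondence to transfer Dauvergne's full space results \cite{D} to the half space, and Theorem \ref{thm:exp} plays a similar role here. For those models, parameter permutations with fixed boxes, which need not cross the diagonal, were obtained by Dauvergne and Zhang \cite{DZ}.

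The oriented swap process was introduced in \cite{AHR}. The type $A$ version of Theorem \ref{thm:osp} was conjectured in \cite{BCGR}, proved for the maximum in \cite{BGR}, and proved in full by Zhang \cite{Z}. In type $B$, the marginals and the laws of $\max(T_k,\dots,T_{n-1})$ were identified in \cite{He}. We take from \cite{Z} the passage times $T^a_{b,c}$, the second condition in \eqref{eq:chain}, and the use of independence between different regions of the TASEP. Zhang combines these with single-time shift invariance and analyticity of distribution functions. We instead induct over inhomogeneous vertex models.

The proof of Theorem \ref{thm:tasep} uses total asymmetry, and we make no multi-time claim for the ASEP. We also have not determined how far \eqref{eq:chain} can be weakened.

\subsection{Organization}
Section \ref{sec:model} defines the model and collects known symmetries. Section \ref{sec:exp} proves the expansion, and Section \ref{sec:sym} proves Theorem \ref{thm:main}. Sections \ref{sec:tasep} and \ref{sec:osp} prove Theorems \ref{thm:tasep} and \ref{thm:osp}, and do not depend on Section \ref{sec:sym}.

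\subsection{Notation}
Intervals of rows and columns are intervals in $\Z$. We write $J\le J'$ if $\min J\le\min J'$ and $\max J\le\max J'$. A family $\cC$ is \emph{symmetric} if $\cC=\cC^\tr$, and $N(\cC)$ denotes the vector $(N(C))_{C\in\cC}$. The sequence $s_i\bu$ is $\bu$ with $u_i$ and $u_{i+1}$ exchanged. Numbered references to \cite{He} follow the arXiv version.

\section{Vertex models}\label{sec:model}
\subsection{Model definition}
Fix $q,t\in[0,1)$ and $\nu>0$ with $\nu^2t\le1$, and let $0\le u_x\le1$. Set
\[
p(v)=\frac{1-v}{1-qv},\qquad p_{x,y}=p(u_xu_y)\quad(x\ne y),\qquad
p_{x,x}=\frac{1-u_x^2}{(1-\nu tu_x)(1+u_x/\nu)}.
\]
These are the weights of \cite{He} with $u_x=1/z_x$. Expectations on a finite domain are rational functions of the parameters. We also evaluate them outside this range, where the weights may be negative but still sum to $1$.

Let $U_{x,y}=U_{y,x}$ be uniform on $(0,1)$ and independent for $x\le y$. At the vertex $(x,y)$, one arrow enters from the left and one from below. They \emph{cross}, both going straight, if the left color is the larger and $U_{x,y}<p_{x,y}$, or if it is the smaller and $U_{x,y}<qp_{x,y}$. On the diagonal, $t$ replaces $q$ in the last inequality. Otherwise both arrows \emph{turn}.

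For fixed $U$, this rule commutes with every weakly increasing map of the colors, a property called \emph{color projection}. It also commutes with transposing the lattice while negating the colors. Thus incoming colors that are antisymmetric under transposition give the model of \cite{He}.

For a cut $C$, feed the color $1$ into its left side and $0$ into its bottom side, and let $\Ht(C)$ be the number of $1$'s leaving on the right. This is a function of the variables $U$ in $C$. Then $N(C)$ counts the $1$'s leaving at the top, or equally the $0$'s leaving on the right, so $N(C)=N(C^\tr)$. A row or column of rapidity $0$ carries its incoming color straight across. Hence
\begin{equation}\label{eq:rank}
N(I\times J)\le\min\big(\#\{x\in I:u_x\ne0\},\ \#\{y\in J:u_y\neq0\}\big).
\end{equation}

The \emph{full space model} has independent variables $U_{x,y}$ at all vertices, separate column rapidities $\xi_x$, and the off-diagonal rule with weight $p(\xi_xu_y)$ everywhere. On a finite region it is a special case of the half space model, obtained by translating the rows far away from the columns.

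\subsection{Height functions and permutations}
The \emph{position} of an edge is the value of $y-x$ at its midpoint. A turn preserves the positions of the arrows, and a crossing at $(x,y)$ exchanges the two positions next to the gap $y-x$.

Choose a set of \emph{active} vertices, only finitely many of which have nonzero weight, and force a turn at every other vertex. Let arrows arrive from the far southwest, each colored by its initial position. The \emph{output} $w$ records the final color at each position. The \emph{type} of a cut $I\times J$ is $(\min J-\min I,\ \max J-\max I)$.

\begin{lemma}\label{lem:ray}
Let $C$ be a cut of type $(a,x)$ with all its vertices active. Suppose that no crossing can occur on the two diagonal rays that go southwest from its lower left corner and northeast from its upper right corner, outside $C$. Then the colors entering $C$ from the left are greater than $a$, those entering from below are less than $a$, and $\Ht(C)=h_{a,x}(w)$.
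\end{lemma}
\begin{proof}
No arrow passes through either ray. So an arrow that enters $C$ from the left started above the first ray, and one that enters from below started below it. An arrow leaving $C$ on the right ends below the second ray, and one leaving at the top ends above it. An arrow that starts above the first ray and ends below the second must pass through $C$. Color projection finishes the proof.
\end{proof}

The \emph{hull} of an ordered family is the set of vertices that lie weakly northeast of some lower left corner and weakly southwest of some upper right corner. It is a skew domain and it misses all the rays. Taking the hull of a symmetric admissible family as the active set, Lemma \ref{lem:ray} shows that our height functions agree jointly with those of \cite{He}.

\subsection{Integrability}
Let $\check R_i$ act on the colors in rows $i$ and $i+1$ as follows. It exchanges them with weight $p(u_i/u_{i+1})$ if the upper color is larger, and with weight $qp(u_i/u_{i+1})$ if it is smaller. With the complementary weight it does nothing. On a symmetric domain, the mirror image of each such move is made in columns $i$ and $i+1$.

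\begin{lemma}\label{lem:exch}
Let $\cC$ be symmetric and admissible, and suppose that the row interval of each cut contains both or neither of $i,i+1$. Consider the model on the hull.
\begin{enumerate}
\item For any antisymmetric incoming colors, applying $\check R_i$ and then running the model with $\bu$ gives the same output law as running the model with $s_i\bu$ and then applying $\check R_i$.
\item If a cut of $\cC$ has type $(a,x)$, then the gap between the incoming edges of rows $i,i+1$ is not $\pm a$, and the gap between their outgoing edges is not $\pm x$.
\item The law of $N(\cC)$ is symmetric in $u_i$ and $u_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
No cut has bottom row $i+1$ or top row $i$. So the two rows meet the hull in the same set of columns, which we may assume is nonempty. By symmetry this set contains both or neither of $i,i+1$. We can therefore move $\check R_i$ along the two rows by the Yang--Baxter equation, and past the square $\{i,i+1\}^2$ by the reflection equation \cite[Propositions 2.4 and 2.5]{He}. This proves (1).

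The lower left corner of a cut is the first vertex of the hull on its diagonal. On the diagonal between the two incoming edges, that vertex lies in row $i+1$. This, the same argument for upper right corners, and the symmetry of $\cC$ give (2). By (2) and color projection, neither copy of $\check R_i$ changes any $h_{a,x}(w)$ associated with $\cC$. This gives (3).
\end{proof}

\begin{lemma}\label{lem:rev}
For symmetric admissible $\cC$, the law of $N(\cC)$ is unchanged if a map $x\mapsto\pm x+k$ is applied to all intervals and to the indices of the rapidities.
\end{lemma}
\begin{proof}
Translations are clear. Color-position symmetry \cite[Theorem 3.1]{He} says that $w^{-1}$ has the law of the output on the negated hull with rapidities $(u_{-x})$. Negating a cut changes its type from $(a,x)$ to $(-x,-a)$. Since $w(-z)=-w(z)$, we have $h_{-x,-a}(w^{-1})=h_{a,x}(w)$.
\end{proof}

Finally, we state the part of Galashin's theorem that we use.

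\begin{theorem}[{\cite[Theorem 1.6]{G}}]\label{thm:G}
Let $\phi_1,\phi_2$ be bijections of $\Z$ such that $(I_k\times J_k)_k$ and $(\phi_1(I_k)\times\phi_2(J_k))_k$ are both ordered families of cuts. In the full space model, the joint laws of their height functions agree as rational functions of the rapidities, when the second family uses $\xi'_{\phi_1(x)}=\xi_x$ and $u'_{\phi_2(y)}=u_y$.
\end{theorem}

\section{Expansion in full space models}\label{sec:exp}
Throughout this section, $\cD$ is a symmetric admissible family and $g$ is a function of $N(\cD)$. We fix a cut $R=G\times K\in\cD$ that is \emph{thin}, meaning that every $I\times J\in\cD$ satisfies
\[
J\cap K=\emptyset\qquad\text{or}\qquad R\preceq I\times J.
\]
Applied to $R^\tr$, this gives $G\cap K=\emptyset$ or $K\subseteq G$.

The rows $K$ meet the hull of $\cD$ exactly in $R$. Indeed, a cut with $\min I<\min G$ must have $J\cap K=\emptyset$, and then $J$ lies above $K$ by admissibility. Likewise, a cut with $\max I>\max G$ lies below $K$.

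\subsection{The expansion}
Fix $r\ge1$. For words $\alpha\in[1,r]^K$ and $\beta\in[0,r]^K$, let $\{\alpha\to\beta\}$ be the event that feeding $\alpha$ into the left side of $R$ and $0$'s into its bottom side produces $\beta$ on its right side. Define the matrix
\[
Z_g(\alpha,\beta)=\E\big[g\,\one\{\alpha\to\beta\}\big].
\]
Let $Z^\full(\xi)$ be the matrix of probabilities of $\{\alpha\to\beta\}$ in the full space model on $R$, with column rapidities $\xi$ and row rapidities $u_K=(u_y)_{y\in K}$. It is symmetric in $\xi$ by the Yang--Baxter equation, since all bottom colors are equal and the top colors are summed over.

For $S\subseteq K$, let $\E^S$ denote expectation after setting $u_y=0$ for $y\in K\setminus S$. Put
\[
\Phi_g(S)=\E^S\big[g\,\one\{N(R)=|S|\}\big],\qquad
\kappa(S)=\frac{\prod_{\{x,y\}:\,x\in G,\ y\in K\setminus S}\,p_{x,y}}{\prod_{x\in S,\ y\in K\setminus S}\,p(u_y/u_x)},
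\]
where each unordered pair is counted once in the numerator and $x=y$ is allowed. If $|S|\le|G|$, let $\xi_S$ consist of the numbers $1/u_y$ for $y\in S$, padded with zeros. If $|S|>|G|$ then $\Phi_g(S)=0$, and we omit such terms.

\begin{theorem}\label{thm:exp}
As rational functions of the rapidities,
\begin{equation}\label{eq:exp}
Z_g=\sum_{S\subseteq K}\kappa(S)\,\Phi_g(S)\,Z^\full(\xi_S).
\end{equation}
\end{theorem}
\begin{proof}
We first show that for $i,i+1\in K$, both sides satisfy
\begin{equation}\label{eq:exch}
\check R_i\,Z(\bu)=Z(s_i\bu)\,\check R_i .
\end{equation}
In the model on the hull, permute the incoming colors of the rows $K$, and make the mirror change in the columns $K$. By Lemma \ref{lem:exch}(2), $N(\cD)$ is still read from the output by Lemma \ref{lem:ray}, and it is unaffected by permuting the outgoing colors of these rows. Every $\alpha$ is the image of such a permuted input under a weakly increasing map that sends all lower colors to $0$. The same map sends the outgoing colors of the rows $K$ to the word produced from $\alpha$. So Lemma \ref{lem:exch}(1) gives \eqref{eq:exch} for $Z_g$.

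As a special case, \eqref{eq:exch} holds for $Z^\full(\xi)$ with $\xi$ fixed. The scalar $\kappa(S)\Phi_g(S)$ and the multiset $\xi_S$ are unchanged when $(S,\bu)$ is replaced by $(s_iS,s_i\bu)$; for $\Phi_g$ this is Lemma \ref{lem:exch}(3). Hence the right side of \eqref{eq:exp} also satisfies \eqref{eq:exch}.

Let $\Delta$ be the difference of the two sides. Suppose that its column $\beta$ vanishes identically, where $\beta_i\ne0=\beta_{i+1}$. Column $\beta$ of \eqref{eq:exch} then reads
\[
0=p(u_i/u_{i+1})\,\Delta(s_i\bu)(\,\cdot\,,s_i\beta),
\]
so column $s_i\beta$ vanishes too. It therefore suffices to prove \eqref{eq:exp} when the nonzero letters of $\beta$ fill the lowest $k$ rows of $K$, for some $k\ge0$. Call this set of rows $K_0$, and let $S_0=K\setminus K_0$.

Arrows never move down. So $\alpha\to\beta$ holds exactly when $\alpha$ and $\beta$ agree on $K_0$, $U_{x,y}<p_{x,y}$ throughout $G\times K_0$, and $N(R)=|S_0|$. If the first condition fails, both sides of \eqref{eq:exp} vanish, so assume that it holds.

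The probability of the second condition is the numerator of $\kappa(S_0)$. Given this condition, the arrows entering the hull in the rows $K_0$ go straight across, because they meet only smaller colors. They do the same when $u_y=0$ for all $y\in K_0$. The hull has no other vertices in these rows, and by symmetry the same statements hold for the columns $K_0$. Hence
\begin{equation}\label{eq:frozen}
Z_g(\alpha,\beta)=\kappa(S_0)\,\Phi_g(S_0)\prod_{x\in S_0,\ y\in K_0}p(u_y/u_x).
\end{equation}

In the same way, $Z^\full(\xi_S)(\alpha,\beta)$ equals $\prod_{x\in S,\,y\in K_0}p(u_y/u_x)$ times the full space weight of the event $N(G\times S_0)=|S_0|$. The product vanishes unless $S\subseteq S_0$, since $p(1)=0$. The event has weight $0$ if $|S|<|S_0|$, by \eqref{eq:rank}. This leaves $S=S_0$.

In that case, order the columns so that the $j$th column has rapidity inverse to that of the $j$th row of $S_0$. Every vertex on the diagonal starting at the lower left corner of $G\times S_0$ is then a turn. All the $1$'s stay above this diagonal and leave at the top, so the event has weight $1$. Thus the right side of \eqref{eq:exp} equals \eqref{eq:frozen}.
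\end{proof}

\subsection{Consequences}
The definition of $\Phi_g$ involves $N(R)$, but $\Phi_g$ can be recovered from expectations of $g$ alone.

\begin{lemma}\label{lem:tri}
For $S\subseteq K$,
\[
\E^S[g]=\Phi_g(S)+\sum_{S'\subsetneq S}\kappa(S')\big|_{u_{K\setminus S}=0}\ \Phi_g(S').
\]
\end{lemma}
\begin{proof}
Summing \eqref{eq:exp} over $\beta$ gives $\E[g]=\sum_{S'}\kappa(S')\Phi_g(S')$. Set the variables $u_y$, $y\in K\setminus S$, to zero one at a time. Each $\kappa(S')$ stays finite. By \eqref{eq:rank}, $\Phi_g(S')$ becomes $0$ if $y\in S'$. Finally, $\kappa(S)$ becomes $1$.
\end{proof}

We can also attach further cuts to the two sides of $R$.

\begin{proposition}\label{prop:split}
Let $\cM$ be an ordered family in which every cut $I\times J$ satisfies $I\times J\preceq R$ or $I\cap G=\emptyset$. Suppose that
\[
W=\bigcup_{I\times J\in\cM}(I\setminus G)\times J
\]
is disjoint from $W^\tr$ and from every cut of $\cD$. Then for every function $f$ of $N(\cM)$,
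\begin{equation}\label{eq:split}
\E[fg]=\sum_{S\subseteq K}\kappa(S)\,\Phi_g(S)\,\E^\full_S[f].
\end{equation}
Here $\E_S^\full$ refers to the full space model in which the columns $G$ have rapidities $\xi_S$, in any order, and all other columns and all rows keep their rapidities.
\end{proposition}
\begin{proof}
The set $W$ has no diagonal vertex. The variables $U$ in $W$ are independent of each other and of those in the cuts of $\cD$, which include $R$. Condition on them. This determines $N$ for the cuts with $I\cap G=\emptyset$.

The remaining cuts of $\cM$ lie in the rows $K$, and together with $R$ they form an ordered family. Take its union as the active set. If $R$ has type $(a,x)$, relabel the colors less than $a$ as $0$ and the others as $1,2,\dots$ in order. By Lemma \ref{lem:ray}, $R$ receives $0$'s from below and a positive word $\alpha$ from the left, and $\alpha$ is fixed by the conditioning. The region to the right of $R$ receives $0$'s from below and the word $\beta$ leaving $R$.

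The height of each remaining cut is the number of colors leaving its right side that exceed a threshold, and this threshold is at least $a$ in the original labels. So $f=\psi(\beta)$ for a function $\psi$ fixed by the conditioning. The same $\alpha$ and $\psi$ serve for the full space model. Multiply row $\alpha$ of \eqref{eq:exp} by $\psi(\beta)$, sum over $\beta$, and average over the variables in $W$.
\end{proof}

\section{Symmetries of the six-vertex model}\label{sec:sym}
Let $\cC$ be symmetric and admissible. Let $\phi$ be a bijection such that the sets $\phi(C)=\phi(I)\times\phi(J)$, for $C=I\times J\in\cC$, also form an admissible family of cuts.

\subsection{Linked cuts}
Two cuts \emph{cross} if they are comparable under $\preceq$. Write $C<C'$ if the lower left and upper right corners of $C'$ are each weakly northwest of, and different from, the corresponding corner of $C$. This is a strict partial order, and it implies $J\le J'$ for the row intervals. In an ordered family, corresponding corners are always comparable in the northwest direction. It follows that two cuts fail to cross exactly when they are comparable under $<$.

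Call two cuts \emph{linked} if they do not cross and their row intervals intersect. This makes $\cC$ a graph. Crossing and linking are defined by inclusions and intersections, so $\phi$ preserves them.

\begin{lemma}\label{lem:comp}
If $\cC\neq\emptyset$, it has a connected component $\cK$ with the following property. Let $I_*$ be the intersection of the column intervals of $\cK$, and let $J^*$ be the union of its row intervals. Then every $I\times J\in\cC\setminus\cK$ satisfies
\begin{equation}\label{eq:comp}
J\cap J^*=\emptyset,\qquad\text{or else}\qquad J\supseteq J^*\text{ and }I\subseteq I_*.
\end{equation}
Moreover $J^*$ is an interval, and if $I_*\ne\emptyset$ then $\cC\cup\{I_*\times J^*\}$ is admissible.
\end{lemma}
\begin{proof}
Suppose that $C\preceq D$ lie in different components and that $C'$ is linked to $C$. The rows of $C'$ meet those of $D$, so $C'$ and $D$ cross. If $D\preceq C'$ then $C\preceq C'$, which is false. So $C'\preceq D$, and by iteration the entire component of $C$ is $\preceq D$.

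Choose the component $\cK$ on which the maximum of $|J|-|I|$ is smallest. Let $D\notin\cK$ have a row in common with some $C\in\cK$, so that they cross. If $D\preceq C$, then the entire component of $D$ is $\preceq C$ and has a smaller maximum. Hence $C\preceq D$, so all of $\cK$ is $\preceq D$. This is \eqref{eq:comp}.

Connectedness shows that $J^*$ is an interval. The lower left corner of $I_*\times J^*$ is the southeasternmost lower left corner in $\cK$, and its upper right corner is the northwesternmost upper right corner in $\cK$. So adding this cut creates no new corners.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $\cC$ is connected. After composing $\phi$ with a map $x\mapsto\pm x+k$, its restriction to $J^*$ is a product of transpositions $(i\;\,i+1)$ that satisfy the hypothesis of Lemma \ref{lem:exch}.
\end{lemma}
\begin{proof}
Give an edge of the graph the sign $+$ or $-$ according as $\phi$ preserves or reverses the order $<$ of its ends. Call an edge \emph{proper} if its two row intervals differ. The sign of a proper edge depends only on these two intervals.

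If $C_0,C_1,C_2$ is a walk and $C_0,C_2$ cross, then its two edges have the same sign. Indeed, by transitivity the middle cut cannot lie between the other two, either in $\cC$ or in $\phi(\cC)$.

We claim that all proper edges have the same sign. Otherwise, take a shortest walk $C_0,\dots,C_{r+1}$ whose first and last edges are proper and have opposite signs. Let $J_j$ be the row interval of $C_j$. By minimality, $J_1=\dots=J_r$; call this interval $J$. It suffices to show that $C_j$ and $C_{j+2}$ cross for every $j$, since the sign is then constant along the walk. If $r\ge2$, this follows from minimality: the rows of these two cuts intersect, so if they did not cross we could delete $C_{j+1}$.

Let $r=1$. In one of the families $\cC$ and $\phi(\cC)$, the intervals $J_0,J_2$ lie on opposite sides of $J$ in the order $\le$. Therefore $J_0\setminus J$ and $J_2\setminus J$ are disjoint, while $J\setminus J_0$ and $J\setminus J_2$ are proper segments at opposite ends of $J$. In the other family they lie on the same side of $J$, so each of these two pairs of sets is nested. Thus each pair contains an empty set. Since $J_0,J_2\ne J$, we get $J_0\subsetneq J\subsetneq J_2$, up to exchanging $0$ and $2$. In the family where they lie on the same side, $J_2$ then extends strictly beyond $J_0$ at both ends. So $C_0$ and $C_2$ are incomparable under $<$, and they cross. This proves the claim.

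Composing with $x\mapsto-x$ if needed, we may assume that all proper edges have sign $+$. If $J\le J'$ intersect, then $\min J'-\min J=|J\setminus J'|$. So $\min\phi(J)-\min J$ is constant along every edge. After a translation, $\phi(J)=J$ for every row interval $J$.

Now $\phi$ permutes each class of points of $J^*$ that belong to the same row intervals. It remains to show that these classes are intervals. If not, there are $x<y$ in one class and a row interval strictly between them. Any row interval that meets it either also lies strictly between $x$ and $y$, or contains both. In the second case the two cuts cross and are not linked. By connectedness, all row intervals lie strictly between $x$ and $y$. This contradicts $x\in J^*$.
\end{proof}

\subsection{Proof of the characterization}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (c) implies (b). For (b)$\Rightarrow$(a), note that
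\[
\PP\big(N(I\times J)=0\big)=\prod_{\{x,y\}:\,x\in I,\ y\in J}p_{x,y}.
\]
By setting all but one or two rapidities to zero, we recover the graph whose edges are these pairs. Its loops give $I\cap J$. The remaining vertices span the complete bipartite graph with parts $I\setminus J$ and $J\setminus I$. This determines $\{I,J\}$.

Assume (a). Since $N(C)=N(C^\tr)$, we may add transposes and work with $\cC$ and $\phi(\cC)$ as above. We induct on $|\cC|$, the empty family being trivial. Take $\cK,I_*,J^*$ from Lemma \ref{lem:comp}, and set
\[
\cM=\cK\setminus\cK^\tr,\qquad \cD_0=\cC\setminus(\cM\cup\cM^\tr).
\]
We define a rectangle $R=G\times K$, possibly empty, in two cases. When $R$ is nonempty, the family $\cD=\cD_0\cup\{R,R^\tr\}$ will be admissible by Lemma \ref{lem:comp}, and we check the other hypotheses of Proposition \ref{prop:split}.

\emph{Case 1: $\cK\cap\cK^\tr=\emptyset$.} Let $R=I_*\times J^*$. Every cut of $\cM=\cK$ is $\preceq R$. If $I_*$ meets $J^*$, then \eqref{eq:comp}, applied to the cuts of $\cK^\tr$, gives $J^*\subseteq I_*$. Together with \eqref{eq:comp} for $\cD_0$, this shows that $R$ is thin in $\cD$. The set $W$ lies in the rows $J^*$ and avoids the columns $I_*$. So it misses all cuts of $\cD$ and of $\cK^\tr$, and the latter cover $W^\tr$.

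\emph{Case 2: there is a cut $C_0\in\cK\cap\cK^\tr$.} Both intervals of any such cut contain $I_*$ and are contained in $J^*$. Let $R=J^*\times I_*$.

We claim that a cut $C=I\times J$ outside $\cK\cup\cK^\tr$ has both intervals disjoint from $J^*$. If, say, $J$ meets $J^*$, then \eqref{eq:comp} gives $J\supseteq J^*$ and $I\subseteq I_*\subseteq J^*$. Applying \eqref{eq:comp} to $C^\tr$ then gives $I=J=I_*=J^*$. This forces $C=C_0$, a contradiction.

Thus every cut of $\cD$ lies in $G\times G$ or in $G^c\times G^c$, and $R$ is thin. For $I\times J\in\cM$, applying \eqref{eq:comp} to the transpose gives $I\cap G=\emptyset$ or $I\times J\preceq R$. Finally $W\subseteq G^c\times G$, which gives the required disjointness.

These constructions commute with $\phi$, so the same conclusions hold in $\phi(\cC)$ for $\phi(R)$ and $\phi(\cM)$.

Suppose first that $\cM\ne\emptyset$. Let $f$ and $g$ be functions of $N(\cM)$ and $N(\cD_0)$. By induction, $\E[g]$ is unchanged by $\phi$ for all values of the rapidities. If $R$ is nonempty, then $\E^S[g]$ and $\kappa(S)$ agree with their counterparts for $\phi(S)$. By Lemma \ref{lem:tri} and induction on $|S|$, so does $\Phi_g(S)$. By Theorem \ref{thm:G}, so does $\E_S^\full[f]$. Now \eqref{eq:split} shows that $\E[fg]$ is unchanged.

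If $R$ is empty, then in both cases $W$ is the union of the cuts of $\cM$, and it misses $W^\tr$ and the cuts of $\cD_0$. So $N(\cM)$ is independent of $N(\cD_0)$ and has its full space law. Theorem \ref{thm:G} and induction again give the result.

Suppose finally that $\cM=\emptyset$, so that $\cK=\cK^\tr$ and we are in Case 2. Then $N(\cK)$ and $N(\cC\setminus\cK)$ are independent, in both families. If $\cK\ne\cC$, we apply the induction hypothesis to each part. If $\cK=\cC$, the result follows from Lemmas \ref{lem:rigid}, \ref{lem:rev} and \ref{lem:exch}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
Let $[l,r]$ be the smallest interval that contains all row and column intervals of $\cD$, and let $[l',r']$ be their intersection. Let $\phi$ send each point of $[l,l']\cup[r'+1,r+1]$ to the next one cyclically, and fix all other integers. It translates each interval of $\cD$ by $1$. Every $I\times J\in\cM$ has $I\supseteq[l,r+1]$ and $J\subseteq[l'+1,r']$, so it is fixed by $\phi$. Apply Theorem \ref{thm:main}.
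\end{proof}

\section{Colored half space TASEP}\label{sec:tasep}
We treat the half space TASEP together with the full space TASEP, which has an independent rate $1$ clock at every gap. Statements apply to both geometries unless we say otherwise, and $\cL$ denotes the generator.

\subsection{Separation at the earliest time}
Let $\chi^a_{b,c}(w)=\one\{h_{a,a+b-c}(w)\ge b\}$, and call $a+b-c$ its \emph{gap}. If $w$ moves finitely many points, then
\begin{equation}\label{eq:flux}
\#\{z>x:w(z)<a\}=h_{a,x}(w)+a-x.
\end{equation}
Hence $\chi^a_{b,c}=1$ when $b\le0$ or $c\le0$. Sorting at $x$ replaces $h_{a,x}$ by $\min(h_{a,x-1}+1,h_{a,x+1})$, which is at least $h_{a,x}$. Sorting elsewhere leaves it unchanged. So composing $\chi^a_{b,c}$ with the sort at its own gap performs the substitution
\begin{equation}\label{eq:dual}
\chi^a_{b,c}\longmapsto\chi^a_{b-1,c}\,\chi^a_{b,c-1}.
\end{equation}
In particular, only sorts at gaps strictly between $a-c$ and $a+b$ can affect $\chi^a_{b,c}$, and all other clocks may be ignored. An \emph{observable} is a polynomial in these indicators. Every observable lies in a finite dimensional space preserved by $\cL$.

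Call a sequence satisfying \eqref{eq:chain} a \emph{chain}. Equivalently, $a_i$ and $c_i-a_i$ are weakly increasing, $a_i+b_i$ is weakly decreasing, $a_1\ge0$, and $a_1+b_1\le c_1-a_1$. A subsequence of a chain is a chain, and so is the sequence obtained by setting every $a_i$ to $0$. Put $x_i=a_i+b_i-c_i$, so that $x_i\le0$. For times $\tau_i\ge0$, define the observable
\begin{equation}\label{eq:F}
F(w)=\PP_w\big(T^{a_i}_{b_i,c_i}\le\tau_i\text{ for all }i\big),
\end{equation}
where the process starts from $w$. Choose $k$ with $\tau_k$ minimal, and let $\chi=\chi^{a_k}_{b_k,c_k}$. Let $F_<$ and $F_>$ be the observables \eqref{eq:F} for the subchains $i<k$ and $i>k$, with times $\tau_i-\tau_k$.

\begin{lemma}\label{lem:wall}
There are observables $g,f$ such that $F=e^{\tau_k\cL}(\chi gf)$, and such that $g=F_<$ and $f=F_>$ on $\{\chi=1\}$. They can be chosen as follows.
\begin{enumerate}
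\item $f$ is a function of finitely many $h_{a_i,x}$ with $i>k$ and $x<x_k$. It is the same function in both geometries.
\item $g$ is a function of finitely many $h_{a_i,x}$ with $i<k$ and $x>x_k$. In the half space, also $x<-x_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\chi=1$; this then holds at all later times. Consider $\chi^{a_i}_{b,c}$ with $b\le b_i$, $c\le c_i$ and gap $x$. We show that it equals $1$ if $x$ is outside the stated range. For $i>k$ and $x\ge x_k$,
\[
h_{a_i,x}\ge b_k-(a_i-a_k)\ge b_i\ge b.
\]
For $i<k$ and $x\le x_k$,
\[
h_{a_i,x}\ge b_k-(x_k-x)=x+c_k-a_k\ge x+c-a_i=b.
\]
In the half space, antisymmetry and \eqref{eq:flux} give $h_{-a_k,-x_k}\ge c_k$. So for $i<k$ and $x\ge-x_k$,
\[
h_{a_i,x}\ge c_k-a_k-a_i\ge b_i\ge b.
\]

Now fix the clocks and evaluate $\chi^{a_i}_{b_i,c_i}$ at time $\tau_i-\tau_k$. To do so, apply \eqref{eq:dual} backwards through the rings, deleting every factor whose gap is out of range. The result is a product of indicators of the initial state. This product depends only on the clocks at gaps in the stated range, and the clocks used for $i<k$ are disjoint from those used for $i>k$.

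Let $g$ and $f$ be the averages of the resulting products over $i<k$ and over $i>k$, respectively. The gaps $x<x_k\le0$ have independent rate $1$ clocks in both geometries, which gives the last statement of (1). The formula for $F$ follows from independence and the Markov property at time $\tau_k$.
\end{proof}

\subsection{Specializations}
Assume for now that $0<\mu<1$, and set $q=t=0$ and $\nu=\mu/(1-\mu)$. A vertex $(x,y)$ then sorts at the gap $y-x$ with probability $p_{x,y}$.

A \emph{specialization} $\rho$ is a choice of rapidities between $0$ and $1$, all but finitely many of which equal $1$. In the full space it includes both row and column rapidities. No crossing can occur where two lines of rapidity $1$ meet. Let $w^{(M)}$ be the output when the active set is $\{|y-x|<M\}$. For an observable $F$, define
\[
\langle F\rangle_\rho=\E\,F(w^{(M)})\qquad(M\text{ large}).
\]
By \eqref{eq:dual}, this is independent of $M$ beyond a threshold that depends only on $F$.

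A cut \emph{covers} $\rho$ if its column and row intervals contain, respectively, all columns and all rows whose rapidity is not $1$. By Lemma \ref{lem:ray}, $h_{a,x}(w^{(M)})=\Ht(C)$ for every covering cut $C$ of type $(a,x)$ and all large $M$. In the full space, finitely many covering cuts can be chosen with one long common column interval. So by Lemma \ref{lem:exch}(3), $\langle F\rangle_\rho$ is symmetric in the column rapidities.

Write $F\sim F'$ if $\langle F\rangle_\rho=\langle F'\rangle_\rho$ for every specialization $\rho$.

\begin{lemma}\label{lem:time}
If $F\sim F'$, then $e^{\tau\cL}F\sim e^{\tau\cL}F'$.
\end{lemma}
\begin{proof}
Fix $\rho$ and a large $M$. Change one rapidity of very large index from $1$ to $1-\varepsilon$, choosing a column in the full space. The new vertices in the strip act after all the old ones.

In the full space, they sort once at each gap, with probability $\varepsilon$. In the half space, they sort twice at each pair $\pm j\ne0$, with probability $\varepsilon$ each time, and once at $0$, with probability $2\mu\varepsilon+O(\varepsilon^2)$. So the derivative of $\langle F\rangle$ at $\varepsilon=0$ is $\langle\cL F\rangle_\rho$ or $2\langle\cL F\rangle_\rho$, respectively. Hence $\cL F\sim\cL F'$. Iterate, and sum the exponential series in a finite dimensional space.
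\end{proof}

\subsection{Multi-time shift invariance}
We use primes for the objects associated with the chain $(0,b_i,c_i)_{i\le m}$ and the same times $\tau_i$.

\begin{proposition}\label{prop:multi}
In both geometries, $F\sim F'$ for every chain and all times.
\end{proposition}
\begin{proof}
We induct on $m$, for both geometries at once. The case $m=0$ is trivial. By Lemmas \ref{lem:wall} and \ref{lem:time}, it is enough to prove
\begin{equation}\label{eq:goal}
\langle\chi gf\rangle_\rho=\langle\chi'g'f'\rangle_\rho .
\end{equation}
By continuity, we may assume that no rapidity of $\rho$ is zero.

\emph{Step 1: choice of cuts.} Take an interval $K=[l,r]$ so long that all indices of rapidities other than $1$ lie in $K$, far from its ends. Let
\[
G=[l-a_k,\,r-x_k],\qquad R=G\times K,\qquad d=|K|-b_k=|G|-c_k .
\]
The cut $R$ has type $(a_k,x_k)$, and $\chi$ becomes $\one\{N(R)\le d\}$. Represent each $h_{a_i,x}$ occurring in $f$ by the covering cut
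\begin{equation}\label{eq:outer}
G\times[l+a_i-a_k,\ r+x-x_k].
\end{equation}
These cuts are $\preceq R$. In the full space, use \eqref{eq:outer} for the heights occurring in $g$ as well; those cuts are $\succeq R$. In the half space, represent the heights occurring in $g$ by
\begin{equation}\label{eq:inner}
[l-a_i,\ r+\max(-x,0)]\times[l,\ r+\max(x,0)].
\end{equation}
Both intervals in \eqref{eq:inner} contain $K$ and are contained in $G$.

Let $\cD$ consist of $R$, the cuts for $g$, and their transposes. In the full space, we first translate the rows away from the columns. Then $\cD$ is admissible. In the half space, this holds because every lower left corner has larger coordinate $l$ and every upper right corner has smaller coordinate $r$. Also $R$ is thin in $\cD$.

Now let $u_K$ vary, keeping the other rapidities as in $\rho$, and regard $f,g$ as functions of the heights of these cuts. Proposition \ref{prop:split}, with $W=\emptyset$ and with $\chi g$ in place of $g$, gives
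\begin{equation}\label{eq:Psi}
\Psi(u_K):=\E[\chi gf]=\sum_{S\subseteq K,\ |S|\le d}\kappa(S)\,\Phi_g(S)\,\E_S^\full[f].
\end{equation}
At the original value $u_K=\rho_K$, the function $\Psi$ equals the left side of \eqref{eq:goal}. Define $\Psi'$ in the same way, with the same $K$. The intervals $G$ and $G'$ have the same length and carry the same multiset of rapidities, so the coefficients $\kappa(S)$ are the same in both expansions.

\emph{Step 2: comparison of $g$ and $g'$.} Let $|S|\le d$. Set $u_y=0$ for $y\in K\setminus S$, and let the $u_y$ with $y\in S$ take any values between $0$ and $1$. This is a specialization, and it is covered by $R$ and by the cuts for $g$. By \eqref{eq:rank}, $\chi=1$ almost surely under it. So $\E^S[g]=\langle F_<\rangle$, and likewise $\E^S[g']=\langle F'_<\rangle$. These agree by induction. Lemma \ref{lem:tri} now gives
\begin{equation}\label{eq:Phi}
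\Phi_g(S)=\Phi_{g'}(S)\qquad\text{for }|S|\le d .
\end{equation}

\emph{Step 3: comparison of $f$ and $f'$.} In the full space model, give the columns of $G$, or those of $G'$, the rapidities $\xi_1,\dots,\xi_d,0,\dots,0$. Define
\[
\Theta(\xi;u_K)=\E^\full[f]-\E^\full[f'].
\]
Since $q=0$, this is a polynomial. It is symmetric in $\xi$.

Take $u_K=\rho_K$ and $0\le\xi_j\le1$, and give rapidity $1$ to all remaining lines. This is a full space specialization covered by $R$ and by the cuts for $f$. By \eqref{eq:rank}, again $\chi=1$ almost surely. By Lemma \ref{lem:wall}, $\E^\full[f]$ is therefore the value $\langle F_>\rangle$ for the \emph{full space} TASEP. The same holds for $f'$, with a specialization that differs only by a permutation of columns. The induction hypothesis in the full space gives $\Theta(\xi;\rho_K)=0$. Thus there is a finite expansion in monomial symmetric polynomials,
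\[
\Theta(\xi;u_K)=\sum_\lambda\theta_\lambda(u_K)\,m_\lambda(\xi),
\]
whose coefficients are polynomials with $\theta_\lambda(\rho_K)=0$.

\emph{Step 4: conclusion.} By \eqref{eq:Psi} and \eqref{eq:Phi},
\[
\Psi-\Psi'=\sum_\lambda\theta_\lambda(u_K)\,Q_\lambda(u_K),\qquad
Q_\lambda=\sum_{|S|\le d}\kappa(S)\,\Phi_g(S)\,m_\lambda(\xi_S).
\]
The individual terms of $Q_\lambda$ can be singular at $\rho_K$, which has repeated entries. However, $Q_\lambda$ is symmetric in $u_K$. Multiplying it by $\prod_{x<y}(u_x-u_y)$ and by a power of $\prod_xu_x(1+u_x/\nu)$, with indices in $K$, gives an antisymmetric polynomial. That polynomial is divisible by $\prod_{x<y}(u_x-u_y)$, so $Q_\lambda$ is regular at $\rho_K$. Hence $\Psi(\rho_K)=\Psi'(\rho_K)$, which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tasep}]
When all rapidities equal $1$, we have $\langle F\rangle=F(\mathrm{id})$. So Proposition \ref{prop:multi} shows that the first two vectors have the same joint distribution function for $0<\mu<1$. By \eqref{eq:dual}, each distribution function is computed from finitely many exponentials of finite matrices that are affine in $\mu$. Both are therefore entire in $\mu$, and the identity holds for all $\mu>0$.

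The second equality is the usual coupling of the TASEP with last passage percolation, as in \cite[Section 5.3]{He}. By \eqref{eq:dual}, $T^0_{b,c}$ is the first ring of clock $|b-c|$ after $\max(T^0_{b-1,c},T^0_{b,c-1})$, where $T^0_{0,c}=T^0_{b,0}=0$. The waiting times are symmetric in $(b,c)$. By the strong Markov property, those with $b\le c$ are independent exponentials, of rate $\mu$ if $b=c$ and rate $1$ otherwise. This is the recursion for $L(c-1,b-1)$.
\end{proof}

\section{Finishing times for the type \texorpdfstring{$B$}{B} oriented swap process}\label{sec:osp}
\begin{proof}[Proof of Theorem \ref{thm:osp}]
After relabeling by $\Z+\frac12$, the oriented swap process is the half space TASEP with only the clocks $0,\dots,n-1$. In its final state, the $n-k$ colors in $(k,n)$ occupy the $n-k$ positions in $(-n,-k)$. The set of colors in these positions changes exactly when clock $k$ causes a swap. Once this set consists of the $n-k$ largest colors, no such swap is possible. Hence $T_k$ is the first time at which $h_{k,-k}\ge n-k$, that is, at which $\chi^k_{n-k,n+k}=1$.

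By \eqref{eq:dual}, only sorts at gaps strictly between $-n$ and $n$ affect this indicator. So restoring the other clocks changes nothing, and
\[
T_k=T^k_{n-k,\,n+k}\qquad\text{simultaneously for }0\le k\le n-1 .
\]
The triples $(k,n-k,n+k)$ satisfy \eqref{eq:chain}. By Theorem \ref{thm:tasep}, $(T_k)_k$ has the law of $\big(L(n-1+k,n-1-k)\big)_k$.
\end{proof}

Corollary \ref{cor:last} follows by taking the index of the largest coordinate, which is almost surely unique.

\end{document}
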